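\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Nonlinear vortex symmetrization without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full $2d$ Euler equations in the plane near a radially decreasing vortex, such as the Gaussian or a vortex with an algebraic tail. The initial vorticity is nonnegative and lies at distance $\ep$ from the vortex, measured by a relative entropy. No smoothness, symmetry or support condition is imposed.

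We prove that the flow relaxes to the angular average of its initial data and stays there for all time, up to an error whose mean square in time has size $\ep^{4/3}$. Lyapunov stability gives only $\ep$. The bound holds for the velocity in $L^2(\R^2)$, and for the vorticity in $H^{-\sigma}$, $\sigma>1/2$, on every annulus. It is optimal for each of these vortices: we construct rotating solutions which attain it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The vorticity $\omega:\R\times\R^2\to\R$ of a planar ideal fluid satisfies
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
For data in $L^1\cap L^\infty$ there is a unique global solution \cite{Yud}. Little is known about its behavior as $t\to\infty$. The vorticity is expected to mix and converge weakly, leaving behind a few coherent structures; see \cite{Sverak,Elgindi}.

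The basic coherent structure is a radially decreasing vortex. Such vortices are Lyapunov stable \cite{Arnold,MP,ChoiLim,GS}. Experiments and computations indicate more: a disturbed vortex becomes round again, although a strong enough disturbance leaves a thin chain of ``cat's eyes'' which never disappears, see \cite{BLY}. For the linearized equations, the return to radial symmetry was proved by Bedrossian--Coti Zelati--Vicol \cite{BCV}. Ionescu--Jia \cite{IJ} gave a refined description in Gevrey spaces, as a step towards the nonlinear problem.

\subsection{Motivation}
Nonlinear relaxation has been proved for Gevrey perturbations of the Couette flow \cite{BM}, of monotone shear flows \cite{IJacta,MZ} and of the point vortex \cite{IJpoint}. These proofs propagate high regularity of a profile. Such control breaks down below the Gevrey-2 class \cite{DM}, and at low regularity there are nearby solutions which do not relax at all \cite{LZ,CL1}; see \cite{CL2} for the linearization near vortices. For rough data, Guo--Luo \cite{GL1,GL2} proved damping near shear flows with unbounded streamlines, where the perturbation is carried away to infinity. Around a vortex the streamlines are closed and this mechanism is absent.

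This leaves a basic question about the vortices of \cite{BCV,IJ}. Linear theory predicts that a perturbation of size $\ep$ relaxes to its angular average. Is this prediction correct for the nonlinear equations, to first order in $\ep$, on an infinite time interval? The stability theorems allow a non-radial flow of size $\ep$ to persist forever.

We show that the prediction is correct in the mean square sense, for arbitrary rough perturbations, and we find the exact order of the error.

\subsection{Main equations and assumptions on the background flow}
We use polar coordinates $(r,\theta)$ and set $\jr:=(1+r^2)^{1/2}$. For a radial vorticity $\Omega(r)$ define
\begin{equation}\label{bd}
b(r):=\frac1{r^2}\int_0^r\Omega(\rho)\rho\,d\rho,\qquad d(r):=\frac{\Omega'(r)}{r}.
\end{equation}
Its velocity is $U=rb(r)e_\theta$.

\begin{assumption}\label{A}
We have $\Omega(r)\to0$ as $r\to\infty$, $d\in C^1(0,\infty)$ and $d<0$. There is a constant $d_0<0$ such that
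\[
|d(r)|+|rd'(r)|\lesssim\jr^{-8}\quad\text{for }r>0,\qquad |d(r)-d_0|+|rd'(r)|\lesssim r^2\quad\text{for }r\le1 .
\]
\end{assumption}

This covers all the vortices considered in \cite{IJ}, in particular $e^{-r^2/2}$ and $(1+r^2)^{-3}$. No spectral condition is assumed.

Let $\mathcal Y$ be the set of $\omega\in L^\infty(\R^2)$ with $\omega\geq0$ and $\int\jr^2\omega\,dx<\infty$. The flow \eqref{euler} preserves $\mathcal Y$, the distribution function of $\omega$, and the moments $\int x\,\omega\,dx$ and $\int|x|^2\omega\,dx$.

We measure the distance to $\Omega$ with a functional of Arnold's type. Define a decreasing function $q\in C^1(0,\infty)$ by
\[
q(\Omega(r))=r^2/2\quad\text{for }r\ge0,\qquad q(z)=(z-\Omega(0))/d_0\quad\text{for }z\geq\Omega(0).
\]
The \emph{relative entropy} of $\omega\in\mathcal Y$ is
\begin{equation}\label{H}
H(\omega):=\int_{\R^2}h\,dx,\qquad h(x):=\int_{\Omega(|x|)}^{\omega(x)}\Big(\frac{|x|^2}2-q(z)\Big)dz\ \geq0 .
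\end{equation}
It is finite, it is conserved, and it controls $\|\omega-\Omega\|_{L^2}^2$; see section \ref{sec:prelim}. Three examples indicate its meaning.
\begin{itemize}
\item If $g\neq0$ is bounded with compact support, then $H(\Omega+\delta g)\approx_g\delta^2$ for small $\delta$.
\item If $\omega$ is a rearrangement of $\Omega$, then $H(\omega)=\frac12\int|x|^2(\omega-\Omega)\,dx$.
\item If $\Omega=e^{-r^2/2}$ and $\omega\le1$, then $H(\omega)=\int[\omega\log(\omega/\Omega)-\omega+\Omega]\,dx$.
\end{itemize}

We normalize the center of vorticity by
\begin{equation}\label{center}
\int_{\R^2}x\,\omega_0(x)\,dx=0 .
\end{equation}
This is no restriction, since the translation which achieves \eqref{center} does not increase $H$.

\subsection{Main results}
We write $\overline\omega$ for the average of $\omega$ in $\theta$, and $\overline u$ for the velocity of $\overline\omega$. Implied constants may depend on $\Omega$.

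\begin{theorem}\label{T1}
Let $\Omega$ satisfy Assumption \ref{A}. Let $\omega$ be the solution of \eqref{euler} with data $\omega_0\in\mathcal Y$ satisfying \eqref{center} and $H(\omega_0)\leq\ep^2$, where $0<\ep\le1$.

(i) The mean flow. For all $t\in\R$,
\begin{equation}\label{main0}
\|\overline u(t)-\overline u_0\|_{L^2(\R^2)}\lesssim\ep^{4/3}.
\end{equation}

(ii) The velocity. For every interval $I\subset\R$,
\begin{equation}\label{main1}
\int_I\|u(t)-\overline u_0\|^2_{L^2(\R^2)}\,dt\lesssim\ep^2+\ep^{8/3}|I| .
\end{equation}

(iii) The vorticity. For $\sigma>1/2$, $\eta\in C_c^\infty(\R^2\setminus\{0\})$ and every interval $I\subset\R$,
\begin{equation}\label{main2}
\int_I\big\|\eta\,(\omega(t)-\overline\omega_0)\big\|^2_{H^{-\sigma}(\R^2)}\,dt\lesssim_{\sigma,\eta}\ep^2+\ep^{8/3}|I| .
\end{equation}
The constants do not depend on $\|\omega_0\|_{L^\infty}$.
\end{theorem}

The term $\ep^{8/3}|I|$ in \eqref{main1} cannot be improved for any of these vortices.

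\begin{theorem}\label{T2}
Let $\Omega$ satisfy Assumption \ref{A}. There are continuous, uniformly rotating solutions $\omega^n(t)\in\mathcal Y$ of \eqref{euler} which satisfy \eqref{center}, such that $0<\ep_n:=H(\omega^n)^{1/2}\to0$, $\|\omega^n-\Omega\|_{L^\infty}\to0$, and
\begin{equation}\label{lower}
\|u^n(t)-\overline{u^n}\|_{L^2(\R^2)}\gtrsim\ep_n^{4/3}\qquad\text{for all }t\in\R .
\end{equation}
\end{theorem}

\subsection{Remarks on the main theorems}

(i) On every interval of length at least $\ep^{-2/3}$, however late, the root mean square of $\|u(t)-\overline u_0\|_{L^2}$ is $O(\ep^{4/3})$. For example, let $\omega_0=\Omega+\delta g$, with $g$ bounded, compactly supported and $\int xg\,dx=0$. Then for small $\delta>0$,
\[
\sup_{|I|\geq\delta^{-2/3}}\frac1{|I|}\int_I\Big\|\frac{u(t)-U}{\delta}-\nabla^\perp\Delta^{-1}\overline g\Big\|_{L^2}^2dt\lesssim_g\delta^{2/3}.
\]
The field $\nabla^\perp\Delta^{-1}\overline g$ is the final state of the linear theory \cite{BCV,IJ}. In this sense the limits $\delta\to0$ and $t\to\infty$ commute.

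(ii) The relaxation is due to mixing. The entropy of $\omega(t)$ never decreases. However, by \eqref{main2}, the enstrophy of $\eta(\omega(t)-\overline\omega_0)$ at wave numbers below $N\ge1$ is on average $O(N^{2\sigma}\ep^{8/3})$. This is negligible compared with $\ep^2$ when $N\leq\ep^{-a}$, for any $a<2/3$.

(iii) Averaging in time is necessary. The hypotheses are invariant under the flow, so any admissible state, with non-radial velocity of size $\ep$, can occur at any prescribed time.

(iv) We do not prove exact convergence to a radial state. By Theorem \ref{T2} it is false in our class of data. Whether it holds for Gevrey perturbations of these vortices, as proposed in \cite{IJ}, is not settled here.

\subsection{Main ideas of the proof}
The only information propagated for all time is the conservation of $H$, of the center of vorticity, and of the distribution function. Since $\Omega$ is monotone, the conserved quantities fix the radial distribution of vorticity up to a quadratic error. This gives \eqref{main0}. The functionals involved are of the finite amplitude type used in \cite{Arnold,MS}.

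For the non-radial modes we prove a bound of size $\ep^2$ on an arbitrary time interval of length $1/\gamma$. We add the term $\gamma|k|\omega_k$ to both sides of the equation for the $k$-th mode. On the left it moves the spectral parameter to distance $\gamma$ from the real axis. On the right it is a source, which a smoothing estimate of Kato's type \cite{Kato} controls by the entropy. The derivative in the nonlinear term is then moved onto the resolvent. This costs a factor $\gamma^{-3/2}$ and leaves the radial velocity multiplied by the undifferentiated vorticity. Schematically, a space-time norm $X$ of the velocity satisfies
\[
X\lesssim\ep+\gamma^{-3/2}\ep^2+\gamma^{-3/2}\ep X,
\]
which closes when $\gamma$ is a large multiple of $\ep^{2/3}$. The same $\gamma$ works at all radii outside a disc of radius about $\sqrt\gamma$, in spite of the degeneracy of the shear at the origin. The contribution of that disc is already small enough.

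The added term resembles Dupree's resonance broadening \cite{Dupree}, and it plays the role of the viscosity in resolvent estimates such as those of \cite{CLWZ}. Time integrated damping for linearized shear flows goes back to \cite{WZZ,LX}. Our limiting absorption principle follows the compactness argument of \cite[section 5]{IJ}, including the rescaling at the origin. We need it in the energy space and in the whole upper half plane, so we give a complete proof. The solutions of Theorem \ref{T2} are cat's eyes of width about $\ep^{2/3}$, in the spirit of \cite{BGK,LZ}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the consequences of the conservation laws. Section \ref{sec:lap} proves the limiting absorption principle, and section \ref{sec:nonrad} the space-time bounds. The rotating solutions are constructed in section \ref{sec:eyes}. The main theorems are deduced in section \ref{sec:end}.

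\section{Preliminaries on the entropy and the stream function}\label{sec:prelim}

\subsection{Notation and conventions}
We use the variables $v=\log r$ and $s=r^2/2$, so that $dx=ds\,d\theta=r^2dv\,d\theta$. Inside an integral in $v$, the letter $r$ means $e^v$. The $k$-th Fourier coefficient of $f$ in $\theta$ is $f_k$. For functions of $v$ and $k\geq1$ we set
\[
|f|_2^2:=\int_\R|f|^2r^2dv,\qquad \|\varphi\|_k^2:=\int_\R|\varphi'|^2+k^2|\varphi|^2\,dv .
\]
The norm dual to $\|\cdot\|_k$ is
\begin{equation}\label{dual}
\|f\|_{k,*}^2=\int_\R\Big|\int_{-\infty}^{v}e^{-k(v-v')}f(v')\,dv'\Big|^2dv ,
\end{equation}
as one sees by the Fourier transform. We have
\begin{equation}\label{elem}
\begin{gathered}
\|\varphi\|_{L^\infty}\le k^{-1/2}\|\varphi\|_k,\qquad \|f'\|_{k,*}\leq\|f\|_{L^2_v},\\
\|f\|_{k,*}\leq\min\big\{k^{-1/2}\|f\|_{L^1_v},\ k^{-1}\|f\|_{L^2_v}\big\}.
\end{gathered}
\end{equation}
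To account for the translation mode, define
\[
N_k(f):=\|f\|_{k,*}\quad(k\geq2),\qquad N_1(f):=\|f\|_{1,*}+\Big|\int_\R rf\,dv\Big| .
\]
If $f=f^0+\partial_vf^1$ with $rf^0,rf^1\in L^1_v$, the last integral means $\int r(f^0-f^1)\,dv$. Testing against cutoffs of $r$ shows that it does not depend on the decomposition. By \eqref{dual}, $|f|\leq F$ implies $N_k(f)\leq N_k(F)$.

Let $B(v):=b(e^v)$ and $p:=r^2d/B'$. From \eqref{bd},
\begin{equation}\label{Bid}
B'=\frac1{r^2}\int_0^r\rho^3d(\rho)\,d\rho,\qquad B''+2B'=r^2d .
\end{equation}
Assumption \ref{A} then gives
\begin{equation}\label{Bbd}
-B'\approx r^2\jr^{-4},\qquad|B''|\lesssim|B'|,\qquad |p|+|\partial_vp|\lesssim\jr^{-4},
\end{equation}
and, as $r\to0$,
\begin{equation}\label{B0}
B'=\tfrac14d_0r^2+O(r^4),\qquad p=4+O(r^2),\qquad\partial_vp=O(r^2).
\end{equation}

\subsection{The entropy and the mean flow}
For a Lipschitz function $\zeta:\R\to\R$ and $\omega\in\mathcal Y$ define
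\[
H_\zeta(\omega):=\int_{\R^2}\int_{\Omega}^{\omega}\big[\zeta(s)-\zeta(q(z))\big]dz\,dx .
\]
Since $\Omega\lesssim\jr^{-6}$, we have $q(z)\lesssim z^{-1/3}$ for small $z$. Thus $\Phi(z):=\int_0^z\zeta\circ q$ is $O(z^{2/3})$ on bounded sets. By H\"older's inequality $\omega^{2/3}\in L^1$ for $\omega\in\mathcal Y$, so $\Phi(\omega)\in L^1$. The integral of $\Phi(\omega)$ depends only on the distribution function of $\omega$. Hence, for equimeasurable $\omega,\omega'\in\mathcal Y$,
\begin{equation}\label{Hz}
H_\zeta(\omega)-H_\zeta(\omega')=\int_{\R^2}\zeta(s)(\omega-\omega')\,dx,\qquad |H_\zeta(\omega)|\leq\|\zeta'\|_{L^\infty}H(\omega).
\end{equation}
The inequality holds because $s-q(z)$ has the sign of $z-\Omega$. The choice $\zeta(s)=s$ shows that $H$ is finite and conserved.

The entropy does not control a weighted $L^2$ norm of $\omega-\Omega$, because a little strong vorticity may lie far out in the tail. The next lemma is a substitute.

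\begin{lemma}\label{split}
Let $\omega\in\mathcal Y$ with $H(\omega)\leq\ep^2\leq1$. Then $g:=\omega-\Omega=g^{(1)}+g^{(2)}$, where $g^{(2)}:=(\omega-\Omega(r/2))_+\mathbf 1_{r\geq1}$ satisfies $0\le g^{(2)}\le|g|$, and
\begin{equation}\label{gbd}
\|g\|_{L^2}^2+\|\jr^4g^{(1)}\|_{L^2}^2+\|\jr^2g^{(2)}\|_{L^1}\lesssim\ep^2 .
\end{equation}
In particular $\|g\|_{L^1}\lesssim\ep$.
\end{lemma}

\begin{proof}
We have $q'(\Omega(\rho))=1/d(\rho)$. Thus $|q'|\gtrsim1$ and $h\gtrsim g^2$. Let $r\geq1$. For $z\leq\Omega(r/2)$ we have $|q'(z)|\gtrsim r^8$, and for $z\geq\Omega(r/2)$ we have $s-q(z)\geq3s/4$. Splitting the integral in \eqref{H} at $\Omega+g^{(1)}=\min\{\omega,\Omega(r/2)\}$ gives $h\gtrsim r^8(g^{(1)})^2+r^2g^{(2)}$.
\end{proof}

\begin{proposition}\label{mean}
Let $\omega,\omega'\in\mathcal Y$ be equimeasurable, with velocities $u,u'$ and entropies at most $\ep^2\le1$. Then for $\eta\in C^\infty_c(\R^2\setminus\{0\})$,
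\[
\|\overline u-\overline{u'}\|_{L^2}\lesssim\ep^{4/3},\qquad\|\eta(\overline\omega-\overline{\omega'})\|_{H^{-1/2}}\lesssim_\eta\ep^{4/3}.
\]
\end{proposition}

\begin{proof}
Let $M(s):=\int_0^s(\overline\omega-\overline{\omega'})\,ds'$, so that $\overline u-\overline{u'}=r^{-1}Me_\theta$ and $M(0)=M(\infty)=0$. By \eqref{Hz}, $|\int\zeta'M\,ds|\lesssim\ep^2\|\zeta'\|_{L^\infty}$ whenever $\zeta'$ is bounded with compact support. With Lemma \ref{split} this gives
\[
\|M\|_{L^1_s}\lesssim\ep^2,\qquad\|\partial_sM\|_{L^2_s}\lesssim\ep .
\]
The Gagliardo--Nirenberg inequality yields $\|M\|_{L^\infty}\lesssim\ep^{4/3}$, and hence $\|M\|_{L^2_s}^2\lesssim\ep^{10/3}$. Also $M(s)^2\lesssim\ep^2s$. Splitting at $s=\ep^{2/3}$ we find
\[
\|\overline u-\overline{u'}\|_{L^2}^2=\pi\int_0^\infty\frac{M^2}s\,ds\lesssim\ep^2\ep^{2/3}+\ep^{10/3}\ep^{-2/3}\approx\ep^{8/3}.
\]
The second claim follows from $\|M\|^2_{H^{1/2}}\lesssim\|M\|_{L^2}\|M\|_{H^1}\lesssim\ep^{8/3}$.
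\end{proof}

\subsection{Elliptic bounds}
Let $\psi:=\Delta^{-1}g$ and $w:=\nabla^\perp\psi=u-U$. Set $G:=r^2g$ and $G^{(j)}:=r^2g^{(j)}$. Then $rw_r=-\partial_\theta\psi$, $rw_\theta=\partial_v\psi$, and
\begin{equation}\label{green}
\psi_k(v)=-\frac1{2k}\int_\R e^{-k|v-v'|}G_k(v')\,dv'\quad(k\ge1),\qquad\partial_v\psi_0=\int_{-\infty}^vG_0\,dv' .
\end{equation}
All the fields are real, so it suffices to consider $k\geq0$. We have
\begin{equation}\label{energy}
\|u-\overline u\|_{L^2}^2=4\pi\sum_{k\geq1}\|\psi_k\|_k^2,\qquad\|\psi_k\|_k=\|G_k\|_{k,*}.
\end{equation}

\begin{lemma}\label{static}
Under the assumptions of Lemma \ref{split},
\begin{align}
&\sum_{k\geq1}k\,N_k\big(|G^{(2)}_k|\big)^2\lesssim\ep^3,\qquad\sum_{k\geq1}k\|\psi_k\|_k^2\lesssim\ep^2,\label{s1}\\
&\|w(r,\cdot)\|_{L^n(\T)}\lesssim_n\ep+r^{-1}\|\psi_1\|_1\qquad(r>0,\ 1\le n<\infty),\label{s2}\\
&\int_{\R^2}|g||w|\,dx\lesssim\ep^2 .\label{s3}
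\end{align}
\end{lemma}

\begin{proof}
For $j\geq0$ let $F^j$ be the restriction of $G^{(2)}$ to $2^j\leq r<2^{j+1}$. By \eqref{gbd}, $\|F_k^j\|_{L^1_v}\lesssim4^{-j}\ep^2$ and $\sum_k\|F^j_k\|_{L^2_v}^2\lesssim4^j\ep^2$. We use the $L^1$ bound in \eqref{elem} for $k\leq K:=8^j/\ep$ and the $L^2$ bound for $k>K$. This gives
\[
\sum_{k\ge1}k\big\||F_k^j|\big\|_{k,*}^2\lesssim K16^{-j}\ep^4+K^{-1}4^j\ep^2\approx2^{-j}\ep^3 .
\]
Now sum the square roots over $j$, and note that $\int r|G_1^{(2)}|\,dv\lesssim\ep^2$. The first bound in \eqref{s1} follows. The second follows from it and from $\|G^{(1)}_k\|_{k,*}\leq k^{-1}|rg_k^{(1)}|_2$.

Since $e^{v'}\leq re^{|v-v'|}$, \eqref{green} and the Cauchy--Schwarz inequality give
\[
k|\psi_k|+|\partial_v\psi_k|\lesssim rk^{-1/2}|g_k|_2\qquad(k\geq2).
\]
In the same way $|\partial_v\psi_0|\lesssim r|g_0|_2$ and
\[
|\partial_v\psi_1-\psi_1|=\Big|\int_{-\infty}^ve^{-(v-v')}G_1\,dv'\Big|\lesssim r|g_1|_2 .
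\]
Hence the $H^{1/2}(\T)$ norms of $w_r$ and $w_\theta$ are $O(\ep+r^{-1}|\psi_1|)$, which proves \eqref{s2}. Finally,
\[
\int|g||w|\,dx\leq\|g\|_{L^2}\|u-\overline u\|_{L^2}+\|g\|_{L^1}\|r^{-1}\partial_v\psi_0\|_{L^\infty}\lesssim\ep^2 .\qedhere
\]
\end{proof}

\section{The limiting absorption principle}\label{sec:lap}

For $\operatorname{Im}\lambda>0$ define
\[
V_\lambda(v):=\frac{r^2d(r)}{B(v)-\lambda}=\frac{pB'}{B-\lambda},\qquad A_{k,\lambda}:=k^2-\partial_v^2+V_\lambda .
\]

\begin{lemma}\label{local}
Let $0<\alpha\le1/2$ and $j\in\R$, and let $f\in C^\alpha(\R)$ be supported in $[j-2,j+2]$. Then, uniformly in $j$ and in $\operatorname{Im}\lambda>0$,
\[
\Big|\int_\R V_\lambda f\,dv\Big|\lesssim_\alpha\langle e^j\rangle^{-4}\|f\|_{C^\alpha}.
\]
\end{lemma}

\begin{proof}
By \eqref{Bbd}, the change of variable $y=(B(j)-B(v))/|B'(j)|$ is bi-Lipschitz on $[j-2,j+2]$, uniformly in $j$. It turns the integral into $\int pf\,(y-\mu)^{-1}dy$ with $\mu\notin\R$. The Cauchy integral of a compactly supported $C^\alpha$ function is bounded uniformly in $\mu$.
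\end{proof}

We take $\alpha=1/4$, sum over a smooth nonnegative partition of unity subordinate to the intervals $[j-2,j+2]$, $j\in\Z$, and use $H^{3/4}\subset C^{1/4}$. This gives
\begin{equation}\label{form}
\Big|\int_\R V_\lambda\varphi\,\phi\,dv\Big|\lesssim\|\varphi\|_{H^{3/4}}\|\phi\|_{H^{3/4}}\lesssim k^{-1/2}\|\varphi\|_k\|\phi\|_k .
\end{equation}

\begin{proposition}\label{LAP}
Uniformly in $\operatorname{Im}\lambda>0$, $k\ge1$ and $\varphi\in H^1(\R)$,
\begin{equation}\label{lap}
\|\varphi\|_k\lesssim\|A_{k,\lambda}\varphi\|_{k,*}+\mathbf 1_{k=1}\Big|\int_\R rV_\lambda\varphi\,dv\Big| .
\end{equation}
\end{proposition}

\begin{proof}
For large $k$ this follows from \eqref{form}, so we fix $k$. Suppose that $\|\varphi_n\|_k=1$ and that the right side of \eqref{lap}, evaluated at $(\varphi_n,\lambda_n)$, tends to zero. Testing against the complex conjugate $\varphi_n^*$ gives
\begin{equation}\label{neg}
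\operatorname{Re}\int_\R V_{\lambda_n}|\varphi_n|^2dv\longrightarrow-1 .
\end{equation}
The sequence $\lambda_n$ is bounded, since $V_\lambda\to0$ uniformly as $|\lambda|\to\infty$. Passing to a subsequence, we may assume that $\lambda_n\to\lambda$.

\textbf{Case 1: $\lambda\neq b(0)$.} For $v\leq-R$ and $R$ large we have $|V_{\lambda_n}|\lesssim r^2$, and for $v\geq R$ we use Lemma \ref{local}. The terms of the partition of unity with $|j|\geq R$ therefore contribute $O(e^{-2R})$ to \eqref{neg}. On bounded intervals the embedding $H^1\subset C^{1/4}$ is compact. So Lemma \ref{local} and \eqref{neg} show that a subsequence of $\varphi_n$ converges weakly in $H^1$ to some $\varphi\neq0$.

The limit solves $(k^2-\partial_v^2+V_\lambda)\varphi=0$. If $\lambda=B(v_c)\in(0,b(0))$, the potential is the boundary value
\[
V_\lambda=\mathrm{P.V.}\frac{r^2d}{B-\lambda}+i\pi r^2d\,\delta(B-\lambda).
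\]
By \eqref{form} the equation may be tested against any $H^1$ function. There are four possibilities.

(a) If $\operatorname{Im}\lambda>0$, then $\operatorname{Im}V_\lambda<0$ everywhere. Testing against $\varphi^*$ gives $\varphi=0$.

(b) If $\lambda>b(0)$, then $V_\lambda>0$, and again $\varphi=0$.

(c) Let $\lambda=B(v_c)$. Testing against $\varphi^*$ and taking the imaginary part gives $\varphi(v_c)=0$. By Hardy's inequality, $\varphi\in H^2_{\rm loc}$. On $(v_c,\infty)$ we have $V_\lambda>0$, so testing against $\varphi^*\mathbf 1_{v>v_c}$ shows that $\varphi$ vanishes there. Hence $\varphi'(v_c)=0$. Just to the left of $v_c$,
\[
|\varphi''(v)|\lesssim\frac{|\varphi(v)|}{|v-v_c|}\leq\sup_{[v,v_c]}|\varphi'| .
\]
So $\varphi$ vanishes near $v_c$, and then everywhere by uniqueness for ODEs.

(d) Let $\lambda\leq0$. By \eqref{Bid}, the positive function $\phi:=r(B-\lambda)$ solves $(1-\partial_v^2+V_\lambda)\phi=0$; compare \cite{BDL} and \cite[section 4]{IJ}. Both $\phi'/\phi$ and $V_\lambda$ are bounded, so integration by parts gives
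\[
0=\int|\varphi'|^2+(k^2+V_\lambda)|\varphi|^2\,dv=\int\Big|\varphi'-\frac{\phi'}\phi\varphi\Big|^2+(k^2-1)|\varphi|^2\,dv .
\]
Thus $k=1$ and $\varphi=c\,\phi$ with $c\ne0$. Since $\varphi\in L^2$, we must have $\lambda=0$. By Lemma \ref{local}, the terms with $j\geq R$ contribute $O(e^{-3R})$ to $\int rV_{\lambda_n}\varphi_n\,dv$, and the same is true of those with $j\le -R$. This integral therefore converges to $c\int r^4d\,dv\neq0$, whereas we assumed that it tends to zero.

In each case we have reached a contradiction.

\textbf{Case 2: $\lambda=b(0)$.} Define $v_n\to-\infty$ and $\mu_n$ by
\[
e^{2v_n}:=\frac{8|b(0)-\lambda_n|}{|d_0|},\qquad\mu_n:=\frac{b(0)-\lambda_n}{|b(0)-\lambda_n|},
\]
and assume that $\mu_n\to\mu$. Let $R$ be large. By \eqref{B0} and the monotonicity of $B$, we have $|V_{\lambda_n}|\lesssim e^{2(v-v_n)}$ for $v\leq v_n-R$, and $\operatorname{Re}V_{\lambda_n}\geq0$ for $v\geq v_n+R$. Thus the region $|v-v_n|\geq R$ contributes at least $-Ce^{-2R}$ to \eqref{neg}. As before, a subsequence of $\varphi_n(\cdot+v_n)$ converges weakly to some $\varphi\in H^1\setminus\{0\}$.

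By \eqref{B0}, $(b(0)-B(v+v_n))/|b(0)-\lambda_n|\to e^{2v}$ in $C^2_{\rm loc}$, and $p(v+v_n)\to4$ in $C^1_{\rm loc}$. Changing variables as in Lemma \ref{local} and passing to the limit, we obtain
\[
\Big(k^2-\partial_v^2+\frac{8e^{2v}}{e^{2v}-\mu}\Big)\varphi=0,\qquad|\mu|=1,
\]
with a boundary value of the potential if $\mu=1$. The arguments (a), (b) and (c) apply when $\mu\notin\R$, $\mu=-1$ and $\mu=1$ respectively. They give $\varphi=0$, a contradiction.
\end{proof}

\section{Space-time bounds on the non-radial modes}\label{sec:nonrad}

In this section $\omega$ is a solution as in Theorem \ref{T1}. Lemmas \ref{split} and \ref{static} hold at every time. We set
\begin{equation}\label{param}
\gamma:=L\ep^{2/3},\qquad\rho^2:=\kappa\gamma .
\end{equation}
The constants $\kappa\in(0,1)$ and $L\geq1$ will be chosen depending only on $\Omega$. Until they are chosen, implied constants do not depend on them. We assume that $\ep$ is so small that $\gamma\leq1$.

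For a function of time, let $\wt f:=e^{-\gamma t}\mathbf 1_{t>0}f$. A hat denotes the Fourier transform in $t$, with dual variable $\tau$; for the quantities $G,\psi,P,Q$ it is applied after this truncation. Define
\begin{equation}\label{X}
X^2:=\sum_{k\geq1}k\int_\R\|\wt\psi_k(t)\|_k^2\,dt .
\end{equation}
By \eqref{s1}, $X<\infty$.

\subsection{The equation with artificial damping}
Let $P:=g\,\partial_\theta\psi=-rgw_r$ and $Q:=g\,\partial_v\psi=rgw_\theta$. The Euler equations read
\begin{equation}\label{modes}
(\partial_t+ikB)G_k-ikr^2d\,\psi_k=\partial_vP_k-ikQ_k
\end{equation}
in the sense of distributions. Fix a smooth function $\chi(v)\in[0,1]$ with $\chi=0$ for $r\leq\rho$, $\chi=1$ for $r\geq2\rho$, and $|\chi'|\lesssim1$. Then
\begin{equation}\label{damped}
(\partial_t+k\gamma+ikB)(\chi\wt G_k)-ikr^2d\,\wt\psi_k=F_k^{a}+F_k^{b}+F_k^{c}+F_k^{d},
\end{equation}
where $\delta(t)$ is the Dirac mass and
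\begin{equation}\label{F}
\begin{aligned}
F_k^{a}&:=\chi G_k^{(1)}(0)\,\delta(t)+(k-1)\gamma\chi\wt G_k^{(1)},\\
F_k^{b}&:=\chi G_k^{(2)}(0)\,\delta(t)+(k-1)\gamma\chi\wt G_k^{(2)},\\
F_k^{c}&:=-ik(1-\chi)r^2d\,\wt\psi_k,\\
F_k^{d}&:=\partial_v(\chi\wt P_k)-\chi'\wt P_k-ik\chi\wt Q_k .
\end{aligned}
\end{equation}
Define
\[
S_kF(t):=\int_0^\infty e^{-(k\gamma+ikB)t'}F(t-t')\,dt',\qquad Z_k^\bullet:=S_kF_k^\bullet,\qquad Z_k:=Z_k^a+Z_k^b+Z_k^c+Z_k^d .
\]
The operator $S_k$ has norm at most $(k\gamma)^{-1}$ on $L^2_tL^1_v$ and on $L^2_tL^2_v$, with any weight in $v$. On the Fourier side,
\[
\wh{S_kF}=\frac{\wh F}{ik(B-\lambda)},\qquad\lambda:=-\frac\tau k+i\gamma .
\]
Thus \eqref{damped} and $(\partial_v^2-k^2)\psi_k=G_k$ give
\begin{equation}\label{res}
\chi\wh G_k=V_\lambda\wh\psi_k+\wh Z_k,\qquad A_{k,\lambda}\wh\psi_k=-\wh Z_k-(1-\chi)\wh G_k .
\end{equation}
By \eqref{center}, $\int rG_1\,dv=0$ at all times. The first identity in \eqref{res} therefore implies
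\[
\int rV_\lambda\wh\psi_1\,dv=-\int r\big[\wh Z_1+(1-\chi)\wh G_1\big]dv .
\]
For a sequence $Y=(Y_k)_{k\ge1}$ put $\|Y\|_{\mathcal N}^2:=\sum_{k\geq1}k\int N_k(Y_k(t))^2dt$. Up to a constant, this is a Hilbert norm. Proposition \ref{LAP} and Plancherel's theorem yield
\begin{equation}\label{XZ}
X\lesssim\|Z\|_{\mathcal N}+\|(1-\chi)\wt G\|_{\mathcal N}.
\end{equation}

We shall use two consequences of the change of variable $v\mapsto B(v)$:
\begin{gather}
\int_\R\Big|\int_\R e^{-ikBt}f\,dv\Big|^2dt=\frac{2\pi}k\int_\R\frac{|f|^2}{|B'|}\,dv,\label{planch}\\
\int_\R\frac{|B'|}{|B-\lambda|^{2}}\,dv\lesssim\gamma^{-1},\qquad\int_\R\frac{|B'|}{|B-\lambda|^{4}}\,dv\lesssim\gamma^{-3}.\label{layer}
\end{gather}

\begin{lemma}\label{smooth}
For $k\geq1$, $f=f(v)$ and $F=F(t,v)$,
\begin{align}
\int_\R N_k(e^{-ikBt}r^2f)^2dt&\lesssim k^{-2}\big|\jr^3f\big|_2^2,\label{k1}\\
\int_\R N_k\big(S_k(r^2F)(t)\big)^2dt&\lesssim k^{-3}\gamma^{-1}\int_\R\big|\jr^3F(t)\big|_2^2\,dt .\label{k2}
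\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{planch} to the inner integral in \eqref{dual}, and then integrate in $v$. This gives
\[
\int_\R\|e^{-ikBt}r^2f\|_{k,*}^2\,dt=\frac\pi{k^2}\int\frac{r^4|f|^2}{|B'|}\,dv\lesssim k^{-2}\big|\jr^2f\big|_2^2 .
\]
For the moment in $N_1$, apply \eqref{planch} to $r^3f$. This proves \eqref{k1}. By the Cauchy--Schwarz inequality,
\[
N_k\big(S_k(r^2F)(t)\big)^2\leq\frac1{2k\gamma}\int_0^\infty N_k\big(e^{-ikBt'}r^2F(t-t')\big)^2dt' .
\]
Integrating in $t$ and using \eqref{k1} we obtain \eqref{k2}.
\end{proof}

\subsection{The velocity}

\begin{proposition}\label{vel}
The constants $\kappa$ and $L$ can be chosen so that $X\lesssim\ep$.
\end{proposition}

\begin{proof}
We estimate the right side of \eqref{XZ}. Each bound which holds at all times acquires a factor $\int_0^\infty e^{-2\gamma t}dt\leq\gamma^{-1}$.

\textbf{Step 1: the center.} By \eqref{elem}, $N_k((1-\chi)G_k)\lesssim k^{-1}\rho|g_k|_2$. Therefore
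\[
\|(1-\chi)\wt G\|_{\mathcal N}^2\lesssim\rho^2\gamma^{-1}\ep^2\leq\ep^2 .
\]
Also $|\wh Z_k^c|\lesssim\gamma^{-1}\rho^2|\wh\psi_k|\mathbf 1_{r\leq2\rho}$, so that $\|Z^c\|_{\mathcal N}\lesssim\kappa X$.

\textbf{Step 2: the initial data and the added term.} By Lemma \ref{smooth} and \eqref{gbd},
\[
\|Z^a\|_{\mathcal N}^2\lesssim\sum_{k\geq1}k^{-1}\big|\jr^3g^{(1)}_k(0)\big|_2^2+\gamma\sum_{k\geq1}\int_\R\big|\jr^3\wt g_k^{(1)}\big|_2^2\,dt\lesssim\ep^2 .
\]
For $Z^b$ we discard the oscillation. For $t>0$,
\[
|Z^b_k(t)|\leq e^{-k\gamma t}|G_k^{(2)}(0)|+k\gamma\int_0^\infty e^{-k\gamma t'}|\wt G_k^{(2)}(t-t')|\,dt' .
\]
Young's inequality and \eqref{s1} give $\|Z^b\|_{\mathcal N}^2\lesssim\gamma^{-1}\ep^3\leq\ep^2$.

\textbf{Step 3: the nonlinear term.} Commuting $\partial_v$ with $S_k$, we write $Z_k^d=Z_k'+Z_k''$, where
\begin{equation}\label{Zd}
Z_k':=\partial_vS_k(\chi\wt P_k)-S_k(\chi'\wt P_k+ik\chi\wt Q_k),\qquad\wh Z_k'':=\frac{\chi B'\wh P_k}{ik(B-\lambda)^2}.
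\end{equation}

We first treat $Z'$. By \eqref{elem},
\[
\|Z_k'\|_{L^2_t\|\cdot\|_{k,*}}\lesssim(k\gamma)^{-1}\big\|\mathbf 1_{r\geq\rho}(|\wt P_k|+|\wt Q_k|)\big\|_{L^2_tL^2_v}.
\]
The embedding $L^{4/3}(\T)\subset H^{-1/2}(\T)$ and \eqref{s2} show that, at each time,
\begin{align*}
\sum_{k\geq1}\frac1k\int_{r\geq\rho}\big(|P_k|^2+|Q_k|^2\big)dv&\lesssim\int_{r\geq\rho}\|g(r,\cdot)\|_{L^2(\T)}^2\|w(r,\cdot)\|_{L^4(\T)}^2\,r^2dv\\
&\lesssim\ep^2\big(\ep^2+\rho^{-2}\|\psi_1\|_1^2\big).
\end{align*}
By \eqref{s3} we have $\int r(|P_1|+|Q_1|)\,dv\lesssim\ep^2$. So the moment of $Z_1'$ is $O(\gamma^{-3/2}\ep^2)$ in $L^2_t$. Altogether,
\[
\|Z'\|_{\mathcal N}^2\lesssim\gamma^{-3}\ep^4+\kappa^{-1}\gamma^{-3}\ep^2X^2 .
\]

For $Z''$ we use \eqref{layer} and the bounds $|B'|^{1/2}\lesssim\min\{r,1\}$. They give
\[
\|\wh Z_k''\|_{L^1_v}+\|r\wh Z_k''\|_{L^1_v}\lesssim k^{-1}\gamma^{-3/2}|\wh P_k|_2,\qquad N_k(\wh Z_k'')\lesssim k^{-3/2}\gamma^{-3/2}|\wh P_k|_2 .
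\]
Now $|P_k|\leq\|g(r,\cdot)\|_{L^2(\T)}\|\partial_\theta\psi(r,\cdot)\|_{L^2(\T)}$ for all $k$. By \eqref{elem}, the square of the last factor is at most $C\sum_{j\geq1}j\|\psi_j\|_j^2$, uniformly in $r$. Hence
\begin{equation}\label{Pbd}
\sup_{k\ge1}\int_\R|\wt P_k|_2^2\,dt\lesssim\ep^2X^2 .
\end{equation}
Since $\sum k^{-2}<\infty$, we conclude that $\|Z''\|_{\mathcal N}^2\lesssim\gamma^{-3}\ep^2X^2$.

\textbf{Step 4: conclusion.} By \eqref{param}, $\gamma^{-3}\ep^2=L^{-3}$. We have shown that
\[
X^2\leq C\ep^2+C\big(\kappa^2+\kappa^{-1}L^{-3}\big)X^2 .
\]
Choose $\kappa$ small and then $L$ large. Since $X<\infty$, the last term can be absorbed.
\end{proof}

From now on $\kappa$ and $L$ are fixed.

\subsection{The vorticity}

\begin{proposition}\label{vort}
Let $1/2<\sigma\leq3/4$ and $\eta=\eta(v)\in C_c^\infty(\R)$. If $\ep$ is small enough, depending on $\eta$, then
\[
\int_\R\big\|\eta\,(\wt G-\wt G_0)\big\|_{H^{-\sigma}(\R\times\T)}^2\,dt\lesssim_{\sigma,\eta}\ep^2 .
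\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\sigma$ and $\eta$. Let $J$ be a compact interval containing the support of $\eta$ in its interior. For small $\ep$ we have $\chi=1$ on $J$. Moreover $r\approx|B'|\approx1$ on $J$.

Let $\mathcal F$ be the Fourier transform in $v$, with dual variable $\xi$. The frequencies $|\xi|>1/\gamma$ contribute at most $C\gamma^{2\sigma}\gamma^{-1}\ep^2\lesssim\ep^2$. So it suffices to bound $\sum_{k\ge1}\int n_k(\wt G_k)^2dt$, where
\[
n_k(f)^2:=\int_{|\xi|\leq1/\gamma}(k^2+\xi^2)^{-\sigma}|\mathcal F(\eta f)(\xi)|^2d\xi .
\]
These seminorms satisfy
\begin{equation}\label{nk}
\begin{gathered}
n_k(f)\lesssim k^{1/2-\sigma}\|f\|_{L^1(J)},\qquad n_k(\partial_vf)\lesssim\gamma^{-1/2}\|f\|_{L^2(J)},\\
n_k(V_\lambda\varphi)\lesssim\|\varphi\|_{k},\qquad\int_\R n_k(e^{-ikBt}f)^2dt\lesssim k^{-2\sigma}\|f\|_{L^2(J)}^2 .
\end{gathered}
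\end{equation}
The first two are immediate. The third follows by duality from Lemma \ref{local} and $H^\sigma\subset C^{\sigma-1/2}$. The fourth is \eqref{planch}, applied for each $\xi$.

We use the first identity in \eqref{res}. The term $V_\lambda\wh\psi_k$ contributes $O(X^2)$, and $Z^c=0$ on $J$. By the last bound in \eqref{nk} and the proof of \eqref{k2}, the terms $Z^a+Z^b$ contribute at most a constant times
\[
\sum_{k\ge1}|g_k(0)|_2^2+\gamma\sum_{k\ge1}k^{1-2\sigma}\int_\R|\wt g_k|_2^2\,dt\lesssim\ep^2 .
\]
In \eqref{Zd}, both $\partial_vS_k\wt P_k$ and $Z_k''$ contribute at most a constant times
\[
\gamma^{-3}\sum_{k\ge1}k^{-2}\int_\R|\wt P_k|_2^2\,dt\lesssim\gamma^{-3}\ep^2X^2\lesssim\ep^2,
\]
by \eqref{Pbd}.

It remains to treat $ikS_k\wt Q_k$. By \eqref{layer},
\[
n_k\Big(\frac{\wh Q_k}{B-\lambda}\Big)\lesssim k^{1/2-\sigma}\gamma^{-1/2}\|\wh Q_k\|_{L^2(J)}.
\]
Let $n:=(\sigma-1/2)^{-1}$. Multiplication maps $L^2(\T)\times L^n(\T)$ into $H^{1/2-\sigma}(\T)$. On $J$ we have $\|w(r,\cdot)\|_{L^n(\T)}\lesssim\ep$ by \eqref{s1}--\eqref{s2}. Thus $\sum_kk^{1-2\sigma}\|Q_k\|^2_{L^2(J)}\lesssim\ep^4$ at each time, and this term contributes $O(\gamma^{-2}\ep^4)=O(\ep^2)$.
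\end{proof}

\section{Rotating solutions with thin cat's eyes}\label{sec:eyes}

We construct $m$-fold symmetric solutions with a critical layer of width $\ell$ at $r=1$. There we flatten the vortex and remove a small amount of vorticity. The profile of this hole is chosen so that its integral across the layer is, to leading order, an affine function of the stream function. The leading order equation is then linear.

The parameters are chosen in the following order: first $\Lambda$ large, then $K\geq\Lambda$ and $m\geq4$ large, and finally $\ell$ small. Implied constants depend only on $\Omega$, and $o(\cdot)$ refers to $\ell\to0$ with the other parameters fixed. All functions of $(v,\theta)$ are even and $2\pi/m$-periodic in $\theta$.

\subsection{The Green's function}
Let $\mathcal Gf$ be the decaying solution, with zero angular mean, of $-(\partial_v^2+\partial_\theta^2)\mathcal Gf=f-\overline f$. It is the convolution, for the measure $dv\,d\theta/2\pi$, with
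\[
\Gamma(v,\theta):=\sum_{j\geq1}\frac{e^{-jm|v|}\cos(jm\theta)}{jm}.
\]
Parseval's identity and the positivity of the Poisson kernel give
\begin{equation}\label{Gam}
m\|\Gamma(v,\cdot)\|_{L^1(\T)}+\|\partial_v\Gamma(v,\cdot)\|_{L^1(\T)}\lesssim e^{-m|v|}\qquad(v\neq0).
\end{equation}
Set $f^\sharp(v):=\sup_\theta|f(v,\theta)|$ and
\[
[\varphi]:=\sup_{v,\theta}e^{m|v|/2}|\varphi(v,\theta)|+\sup_{v\neq v',\,\theta}\frac{|\varphi(v,\theta)-\varphi(v',\theta)|}{(m|v-v'|)^{1/2}} .
\]

\begin{lemma}\label{Glem}
(a) If $f$ is supported in $|v|\leq1/m$, then $[\mathcal Gf]\lesssim m^{-1}\int f^\sharp dv$. Similarly, $[\mathcal G(a(\theta)\delta(v))]\lesssim m^{-1}\|a\|_{L^\infty}$.

(b) In general, $[\mathcal Gf]\lesssim m^{-2}\sup_ve^{m|v|/2}f^\sharp(v)$.

(c) If $f=a(\theta)v^{-1}\mathbf 1_{v_0\leq|v|\leq1/m}$, then $[\mathcal Gf]\lesssim m^{-1}\|a\|_{L^\infty}$, uniformly in $v_0>0$.
\end{lemma}

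\begin{proof}
Parts (a) and (b) follow directly from \eqref{Gam}. In (c), $\mathcal Gf(v)$ is the convolution in $\theta$ of $a$ with
\[
\int_{v_0}^{1/m}\big[\Gamma(v-v',\cdot)-\Gamma(v+v',\cdot)\big]\frac{dv'}{v'} .
\]
The $L^1(\T)$ norm of this kernel is $O(m^{-1}e^{-m|v|})$. Its increment over a distance $h$ in $v$ is at most $C\int_0^{1/m}\min\{h,v'\}\,dv'/v'\lesssim(h/m)^{1/2}$.
\end{proof}

\subsection{The ansatz}
Let $\mathcal S$ be the set of triples $(\varphi,M,\nu)$ with the following properties. The function $\varphi(v,\theta)$ is continuous with zero angular mean, the function $M(v)$ is Lipschitz, and
\begin{equation}\label{Sset}
\begin{gathered}
{[\varphi]}\leq\Lambda\ell^2,\qquad|a|\leq2\ell^2\quad\text{where }a:=\varphi(0,\cdot),\\
|M|\leq\ell^{3/2}\min\{1,r^2\},\qquad|M'|\leq\ell^{1/2},\qquad|\nu-1|\leq1/2 .
\end{gathered}
\end{equation}
This set is convex, and it is closed under locally uniform convergence. Given such a triple, define
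\[
c:=b(1)+M(0),\qquad\Psi_0(v):=\int_0^v\big[r^2(B-c)+M\big]dv',\qquad\Psi:=\Psi_0+\varphi .
\]
The function $\Psi$ will be the stream function in the frame rotating with angular velocity $c$. With $\beta:=-b'(1)>0$, we have
\begin{equation}\label{Psi0}
\begin{aligned}
\Psi_0'&=-\beta v+O(v^2+\ell^{1/2}|v|)&&\text{for }|v|\leq1,\\
-\operatorname{sgn}(v)\Psi_0'&\gtrsim r^2\min\{|v|,1\}&&\text{for }v\in\R .
\end{aligned}
\end{equation}
If $K$ is large, then for $|v|\geq K\ell$ there is a unique $y=y(v,\theta)$, of the same sign as $v$, such that $\Psi_0(y)=\Psi(v,\theta)$. It satisfies
\begin{equation}\label{ybd}
|y-v|\leq\tfrac14\min\{|v|,1\},\qquad|y-v|\lesssim\frac{\Lambda\ell^2e^{-m|v|/2}}{r^2\min\{|v|,1\}} .
\end{equation}
Let $\zeta$ be the continuous function which equals $0$ for $|v|\leq2K\ell$, equals $v$ for $|v|\geq4K\ell$, and is affine on the two remaining intervals. Define
\begin{equation}\label{ansatz}
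\omega:=\Omega(e^{\zeta(y)})-\frac{2\nu m\sqrt\beta}{\pi}\,\big(8\ell^2+2\Psi\big)_+^{1/2},
\end{equation}
where $\zeta(y):=0$ for $|v|<K\ell$. By \eqref{ybd}, $\zeta(y)=0$ for $|v|<3K\ell/2$. Hence $\omega$ is continuous, and near each point it is a function of $\Psi$.

Set $f:=-r^2(\omega-\Omega(e^{\zeta(v)}))=f^h+f^r$. Here $f^h$ comes from the hole, which is the second term of \eqref{ansatz}, and $f^r:=-r^2[\Omega(e^{\zeta(y)})-\Omega(e^{\zeta(v)})]$. Let $\mathcal K$ be the Fourier multiplier which sends $\cos(jm\theta)$ to $j^{-1}\cos(jm\theta)$ for $j\ge1$.

\begin{lemma}\label{source}
For $(\varphi,M,\nu)\in\mathcal S$,
\[
[\mathcal Gf]\lesssim\ell^2+\frac{\Lambda\ell^2}m,\qquad e:=\mathcal Gf(0,\cdot)-\nu\mathcal Ka=O\Big(\frac{\Lambda\ell^2}m\Big)+o(\ell^2).
\]
\end{lemma}

\begin{proof}
By \eqref{Sset} and \eqref{Psi0}, $f^h$ is supported where $|v|\leq C(\Lambda)\ell$. In that region
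\[
8\ell^2+2\Psi=8\ell^2+2a-\beta v^2+o(\ell^2),\qquad4\ell^2\leq8\ell^2+2a\leq12\ell^2 .
\]
So in fact $|v|\lesssim\ell$ on the support, and $|f^h|\lesssim m\ell$. Since $\int(A-\beta v^2)_+^{1/2}dv=\pi A/(2\sqrt\beta)$, we get
\[
\int f^h\,dv=\nu m(8\ell^2+2a)+o(\ell^2).
\]
Lemma \ref{Glem}(a) gives $[\mathcal Gf^h]\lesssim\ell^2$. Note that
\begin{equation}\label{trace}
\mathcal G\big(2m\,a(\theta)\delta(v)\big)(0,\cdot)=\mathcal Ka .
\end{equation}
With \eqref{Gam}, this shows that $\mathcal Gf^h(0,\cdot)=\nu\mathcal Ka+o(\ell^2)$.

It remains to prove that $[\mathcal Gf^r]\lesssim\Lambda\ell^2/m$. By \eqref{ybd} and $|\partial_v\Omega(e^v)|\lesssim r^2\jr^{-8}$,
\begin{equation}\label{fr}
|f^r|\lesssim r^2\jr^{-8}\,\frac{\Lambda\ell^2e^{-m|v|/2}}{\min\{|v|,1\}}\,\mathbf 1_{|v|\geq K\ell}.
\end{equation}
The part of $f^r$ with $|v|\geq1/m$ is handled by Lemma \ref{Glem}(b), and the part with $|v|\leq6K\ell$ by Lemma \ref{Glem}(a). For $6K\ell\leq|v|\leq1/m$ we have $\zeta(y)=y$ and $\zeta(v)=v$. There \eqref{Psi0} and \eqref{ybd} give
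\begin{align*}
f^r&=\frac{d(1)}\beta\,\frac\varphi v\Big[1+O\Big(|v|+\ell^{1/2}+\frac{\Lambda\ell^2}{v^2}\Big)\Big]\\
&=\frac{d(1)}\beta\,\frac{a(\theta)}v+\Lambda\ell^2\,O\Big(\frac{(m|v|)^{1/2}+\ell^{1/2}}{|v|}+1+\frac{\Lambda\ell^2}{|v|^3}\Big).
\end{align*}
Lemma \ref{Glem}(c) applies to the first term. The integral of the error over this region is $O(\Lambda\ell^2)$, because $K^2\geq\Lambda$ and $\ell$ is small. So Lemma \ref{Glem}(a) applies to the error.
\end{proof}

\subsection{The fixed point}

\begin{proposition}\label{fixed}
The parameters can be chosen so that the following holds for all small $\ell$. There is $(\varphi,M,\nu)\in\mathcal S$ such that
\[
\varphi=\mathcal Gf,\qquad M(v)=\int_{-\infty}^vr^2(\overline\omega-\Omega)\,dv',
\]
and the coefficient of $\cos(m\theta)$ in $\varphi(0,\cdot)$ equals $\ell^2$.
\end{proposition}

\begin{proof}
Write $e=e_1\cos(m\theta)+e^\perp$, where $e^\perp$ contains the modes $\cos(jm\theta)$ with $j\geq2$. On these modes, $(1-\nu\mathcal K)^{-1}$ is the multiplier $1+\nu/(j-\nu)$. The sequence $\nu/(j-\nu)$ is square summable, uniformly for $|\nu-1|\le1/2$. So this operator is bounded on $L^\infty$. Define
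\begin{align*}
a^+&:=\ell^2\cos(m\theta)+(1-\nu\mathcal K)^{-1}e^\perp,\qquad\nu^+:=1-e_1/\ell^2,\\
\varphi^+&:=\mathcal G\big[f+2\nu m(a^+-a)\delta(v)\big]+\big((1-\nu)\ell^2-e_1\big)e^{-m|v|}\cos(m\theta),\\
M^+(v)&:=\int_{-\infty}^vr^2(\overline\omega-\Omega)\,dv' .
\end{align*}
By \eqref{trace},
\[
\varphi^+(0,\cdot)=\nu\mathcal Ka^++e^\perp+(1-\nu)\ell^2\cos(m\theta)=a^+ .
\]

If $m$ is large compared with $\Lambda$, Lemmas \ref{Glem} and \ref{source} give $|a^+|\leq2\ell^2$, $|\nu^+-1|\leq1/2$ and $[\varphi^+]\leq C\ell^2$. Here $C$ depends only on $\Omega$, and we take $\Lambda\geq C$. By \eqref{fr} and the bounds on $f^h$,
\[
|\partial_vM^+|\leq C'\ell,\qquad|M^+|\leq C'\ell^2|\log\ell|\min\{1,r^2\},
\]
with $C'$ independent of $\ell$. Thus $(\varphi,M,\nu)\mapsto(\varphi^+,M^+,\nu^+)$ maps $\mathcal S$ into itself when $\ell$ is small.

This map is continuous for locally uniform convergence, by dominated convergence. Its image is equicontinuous in $v$ by \eqref{Sset}. It is equicontinuous in $\theta$ because $\int f^\sharp dv$ and $a^+-a$ are bounded, and translations are continuous on $\Gamma(v,\cdot)\in L^1(\T)$, uniformly in $v$. So the image is relatively compact, and the Schauder--Tychonoff theorem provides a fixed point. At this point $a=a^+$ and $(1-\nu)\ell^2=e_1$. Hence $\varphi=\mathcal Gf$.
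\end{proof}

\section{Proof of the main theorems}\label{sec:end}

\subsection{Proof of Theorem \ref{T1}}
Part (i) is Proposition \ref{mean}, applied to $\omega(t)$ and $\omega_0$. By that proposition it suffices to prove (ii) and (iii) with $\overline u(t)$ and $\overline\omega(t)$ in place of $\overline u_0$ and $\overline\omega_0$. We may assume that $\sigma\leq3/4$. We may also assume that $\ep$ is small, since otherwise \eqref{gbd}, \eqref{energy} and \eqref{s1} give the result.

By \eqref{energy} and Proposition \ref{vel},
\[
\int_0^{1/\gamma}\|u(t)-\overline u(t)\|_{L^2}^2\,dt\lesssim X^2\lesssim\ep^2 .
\]
Next apply Proposition \ref{vort} with a radial cutoff equal to $1$ on the support of $\eta$. Polar coordinates are smooth on an annulus, so
\[
\int_0^{1/\gamma}\|\eta(\omega(t)-\overline\omega(t))\|_{H^{-\sigma}(\R^2)}^2\,dt\lesssim_{\sigma,\eta}\ep^2 .
\]
The hypotheses of the theorem are preserved by the flow. Therefore the same bounds hold on every interval of length $1/\gamma$. An interval $I$ is covered by at most $1+\gamma|I|$ such intervals, and $\gamma\approx\ep^{2/3}$. This proves \eqref{main1} and \eqref{main2}. \qed

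\subsection{Proof of Theorem \ref{T2}}
Fix $\Lambda$, $K$ and $m$ as in Proposition \ref{fixed}. They depend only on $\Omega$, and implied constants may now depend on them. Let $\omega$ be given by \eqref{ansatz} at the fixed point.

By \eqref{fr}, $\|\omega-\Omega\|_{L^\infty}\lesssim\ell$. For small $\ell$ we have $\omega>0$, and $\omega\lesssim\jr^{-6}$ by \eqref{ybd}. So $\omega\in\mathcal Y$. Condition \eqref{center} holds by symmetry.

The non-radial part of the stream function of $\omega$ is $\mathcal Gf=\varphi$. The $v$-derivative of its radial part is $r^2B+M=\partial_v(\Psi_0+cr^2/2)$. Hence $\Psi+cr^2/2$ is a stream function of $\omega$; in particular $\Psi\in C^1$. Since $\omega$ is locally a continuous function of $\Psi$, we have $\operatorname{div}(\omega\nabla^\perp\Psi)=0$ away from the origin. The field is bounded near the origin, so this holds on $\R^2$. Therefore $\omega(r,\theta-ct)$ solves \eqref{euler}.

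We now estimate the entropy. For $|v|\leq6K\ell$ we have $h\lesssim|\omega-\Omega|^2\lesssim\ell^2$. For $|v|\geq6K\ell$ we have $\omega=\Omega(e^y)$, and \eqref{ybd} gives
\[
h\leq|\omega-\Omega|\,|s-q(\omega)|\lesssim r^4\jr^{-8}|y-v|^2\lesssim\frac{\ell^4\jr^{-8}}{\min\{|v|,1\}^2}.
\]
Integrating, we obtain $\ep^2:=H(\omega)\lesssim\ell^3$. On the other hand, $|\varphi_m(0)|=\ell^2/2$. By \eqref{energy} and \eqref{elem},
\[
\|u-\overline u\|_{L^2}\gtrsim\|\varphi_m\|_m\gtrsim\ell^2\gtrsim\ep^{4/3}.
\]
In particular $\omega\ne\Omega$, so $\ep>0$. The left side is invariant under rotations. Letting $\ell\to0$ along a sequence proves the theorem. \qed

\end{document}
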